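# Semiclassical spectral function and density of states in speckle potentials: three dimensions, both detunings, all orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive a semiclassical expansion, to all orders and with proven error bounds, of the spectral function and the density of states in speckle potentials. It holds in one, two and three dimensions, for blue and red detuning and for anisotropic correlations. A single formula covers the classical region and the singular region near zero energy. In three dimensions, the low-energy spectrum of a blue-detuned speckle is given exactly, at leading order, by bands guided along optical vortex lines. For red detuning, we obtain the singular quantum correction to the density of states, for which the inverted-oscillator approximation diverges.

## I. Introduction

Laser speckles are the standard source of disorder in experiments on Anderson localization of atoms [1–3]. To interpret these experiments one needs the spectral function, which gives the energy distribution of atoms prepared with a given momentum. It has been measured in three-dimensional (3D) speckles [4], and it is an input of the theory of energy-resolved transport, where it is computed numerically [5].

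Strong disorder is described by a classical approximation [6] and by its Wigner–Weyl corrections, obtained by Trappe *et al.* [7]. These corrections are singular near zero energy, where the distribution of the potential jumps. Prat, Cherroret and Delande [8] treated this region in 1D and 2D by replacing the extrema of the potential with independent harmonic oscillators. Their approximation agrees well with numerics, but it has no error estimate and is joined to the classical result by a prescription.

Two problems were left open in Ref. [8]. One is the 3D case, where the intensity vanishes on lines. The other is the density of states (DoS) for red detuning, where the oscillator result diverges. Pelletier *et al.* [9] later conjectured an accurate estimate of the spectral function based on the localization landscape, which requires a numerical solution for each disorder realization. Trace formulas at critical energies are known for a fixed potential [10], but they do not perform the disorder average.

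In this paper we solve both problems. They follow from an expansion of the averaged propagator to all orders, whose first term contains the results of Ref. [8] and whose second term is the anharmonic correction. Section II states the expansion and Sec. III constructs its coefficients. Sections IV and V give the results for blue and red detuning, and Sec. VI concludes. The real-time error bounds are proven in the appendices.

## II. Definitions and methods

### A. Framework

We study, in dimension $d\le3$,

$$H=\frac{\mathbf p^2}{2m}+sV_0|\psi(\mathbf r/\sigma)|^2,\tag{1}$$

with $s=1$ for blue and $s=-1$ for red detuning. The field $\psi$ is stationary, circular and Gaussian, with

$$\mathbb E\,\psi(x)\psi^*(0)=c(x)=\int\mu(dq)\,e^{iq\cdot x}.$$

The power spectrum $\mu$ is a probability measure with finite moments of all orders. Shifting $\mu$ does not change $|\psi|^2$, so we take it centered. Its covariance matrix $\Sigma$ is assumed positive definite. The Gaussian correlation of Ref. [8] is $c(x)=e^{-x^2/4}$, for which $\Sigma=1/2$.

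### B. Definitions, semiclassical regime

As in Ref. [8], let $\eta=m\sigma^2V_0/\hbar^2$ and $\omega_0=\sqrt{V_0/m\sigma^2}$. The small parameter is

$$h=\eta^{-1/2}=\hbar\omega_0/V_0 .$$

We measure energies in units of $\hbar\omega_0$, times in units of $1/\omega_0$ and lengths in units of $\sigma\sqrt h$. Then $H=-\Delta/2+(s/h)|\psi(\sqrt h\,x)|^2$.

The averaged propagator is $U_k(t)=\mathbb E\langle k|e^{-iHt}|k\rangle$. The spectral function and the DoS, at energy resolution $1/T$, are

$$A_k^T(\epsilon)=\frac1\pi\,\mathrm{Re}\int_0^\infty dt\,\chi(t/T)\,e^{i\epsilon t}U_k(t),\qquad \nu^T(\epsilon)=\int\frac{d^dk}{(2\pi)^d}A_k^T(\epsilon).\tag{2}$$

Here $\chi$ is smooth, equal to 1 on $[0,1/2]$ and to 0 beyond 1. In an experiment, $T$ corresponds to the duration of the probe pulse [4]. We will let $T$ diverge as $h\to0$.

We use the abbreviations

$$a=iht,\qquad b=\frac{ist}{h},\qquad y=ab=-st^2,\qquad v=\frac b{1+b},\qquad\kappa=\sqrt{it}\,k.\tag{3}$$

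The classical propagator is $U_k^{\rm cl}=e^{-\kappa^2/2}/(1+b)$. We call $\nu_{\rm cl}$ the corresponding DoS.

### C. Uniform expansion

Let $g=\nabla\psi(0)$, a circular Gaussian vector of covariance $\Sigma$. Define the frequencies $\omega_j\ge0$ by diagonalizing

$$|g\cdot x|^2=\tfrac12\sum_j\omega_j^2x_j^2 .$$

At most two of them are nonzero. With $w_j=\sqrt y\,\omega_j$, and $\kappa_j$ the components of $\kappa$ along the principal axes, set

$$P_0=\mathbb E\prod_{j=1}^d\sqrt{\frac{w_j}{\sinh w_j}}\;e^{-\kappa_j^2\tanh(w_j/2)/w_j},\qquad Z_0=\mathbb E\prod_{j=1}^d\frac{w_j/2}{\sinh(w_j/2)}.\tag{4}$$

The higher coefficients $P_n(y,v,\kappa)$ and $Z_n(y,v)$, and the continuation to $y<0$, are constructed in Sec. III.

**Theorem.** *Let $\delta=10^{-3}$ and $1\le T\le h^{-\delta}$. The following holds as $h\to0$, for either detuning.*

*(i) For $N\ge1$, $0\le t\le h^{-\delta}$ and $|k|\sqrt t\le h^{-25\delta}$,*

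$$U_k(t)=\frac1{1+b}\Big\{\sum_{n<N}a^nP_n+O\big([ht(1+t)^4(1+k^2t)^3]^N\big)\Big\}+O(h^\infty).\tag{5}$$

*For bounded $k$, inserting the sum in Eq. (2) therefore gives $A_k^T(\epsilon)$ with an error $O(h(hT^8)^N)$, uniformly in $\epsilon$.*

*(ii) For $N\ge2$, uniformly for $|\epsilon|\le C/h$ with any fixed $C$,*

$$\nu^T(\epsilon)=\nu^T_{\rm cl}(\epsilon)+\frac1\pi\mathrm{Re}\int_0^\infty\frac{dt\,\chi(t/T)\,e^{i\epsilon t}}{(2\pi it)^{d/2}(1+b)}\Big[\sum_{n<N}a^nZ_n-1\Big]+O\big(h(hT^5)^N\big).\tag{6}$$

Here $O(h^\infty)$ means smaller than every power of $h$. The range in (ii) contains all energies of order $V_0$. We have not tried to optimize $\delta$.

The coefficients are computed in imaginary time, by expanding about the centroid of each path, an idea taken from the effective-potential method of Ref. [11]. Real time needs a separate argument, because the contributions of long classical orbits oscillate instead of decaying. We suppress them by an exact complex rotation of the laser intensity, which makes the potential absorbing. Complex deformations of a disorder distribution have long been used for lattice models [12].

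## III. Statistics of the field along a path

### A. Expansion about the centroid

First take $a,b>0$ and $\kappa$ real. Let $F(a,b,\kappa)$ be the averaged diagonal element of $\exp(a\Delta/2-b|\psi|^2)$ at momentum $\kappa/\sqrt a$. The values (3) turn $F$ into $U_k(t)$.

Let $X_\tau$, $0\le\tau\le1$, be a standard Brownian motion, and put $Y_\tau=X_\tau-\int_0^1X$ and $\lambda=\sqrt a$. The Feynman–Kac formula and the stationarity of $\psi$ give

$$F=\mathbb E\exp\Big[i\kappa\cdot X_1-b\int_0^1|\psi(\lambda Y_\tau)|^2d\tau\Big].$$

Write $\psi(x)=c(x)\psi(0)+\tilde\psi(x)$, where $\tilde\psi$ is independent of $\psi(0)$. The change of variable $\psi(0)=\zeta/\sqrt{1+b}$ yields the exact formula

$$(1+b)F=\mathbb E\exp\Big[i\kappa\cdot X_1+v|\zeta|^2-\int_0^1\Big|\sqrt v\,\zeta\,c(\lambda Y)+\sqrt y\,\frac{\tilde\psi(\lambda Y)}\lambda\Big|^2d\tau\Big],\tag{7}$$

where $\zeta$ is a standard circular Gaussian variable.

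We expand Eq. (7) in $\lambda$ at fixed $y$ and $v$. At $\lambda=0$ the variable $\zeta$ drops out of the exponent, because $\int Y=0$. Odd orders vanish, because $\psi^*(-x)$ and $\psi(x)$ have the same distribution. Averaging over $\zeta$, and over the higher derivatives of $\tilde\psi$ at given $g$, we obtain

$$(1+b)F=\sum_{n<N}a^nP_n+O(a^N),\qquad P_n=\mathbb E\Big[C_n\,e^{i\kappa\cdot X_1-y\int|g\cdot Y|^2}\Big].\tag{8}$$

Here $C_0=1$, and $C_n$ is a polynomial in $v$, $y$, the entries of $ygg^\dagger$ and the time integrals of monomials in $Y$. The order $\lambda^j$ of the exponent has degree at most 1 in $y$ and $j+2$ in $Y$. Hence $C_n$ has degree at most $2n$ in $y$ and $6n$ in $Y$.

The remainder in Eq. (8) is uniform for bounded $y$. Indeed, when $\lambda\max|Y|$ is below a small constant, $\int|c(\lambda Y)|^2\ge1/2$. The real part of the exponent, including the weight $-|\zeta|^2$, is then at most

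$$-\max\Big(0,\ \tfrac14|\zeta|^2-y\int|\tilde\psi(\lambda Y)/\lambda|^2\Big).$$

The integral in this bound has all moments bounded, so every Taylor remainder is integrable. The remaining paths have probability $O(e^{-{\rm const}/a})$, and each has weight at most $1+y/a$.

### B. Average over paths and frequencies

At fixed $g$, the path average is Gaussian. Each component has the expansion $Y_\tau=\sqrt2\sum_{l\ge1}N_l\cos(\pi l\tau)/\pi l$, with independent standard normal $N_l$, and $X_1=Y_1-Y_0$. Integrating over the $N_l$ gives the product defining $P_0$ in Eq. (4). The polynomial $C_n$ is then averaged by Wick's theorem, with mean and covariance

$$m_j(\tau)=i\kappa_j\frac{\sinh[w_j(\tau-\frac12)]}{w_j\cosh(w_j/2)},\qquad G_j(\tau,\tau')=\sum_{l\ge1}\frac{2\cos\pi l\tau\,\cos\pi l\tau'}{\pi^2l^2+w_j^2}.\tag{9}$$

The Gaussian integration over $k$ closes the path, and defines $Z_n$ by

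$$\int\frac{d^dk}{(2\pi)^d}P_n=(2\pi it)^{-d/2}Z_n.$$

Thus $Z_n$ is the average of $C_n$ with the weight defining $Z_0$ in Eq. (4), with zero mean, and with covariance $\sum_{l\ne0}e^{2\pi il(\tau-\tau')}/(4\pi^2l^2+w_j^2)$.

The $\omega_j^2$ are the eigenvalues of $2\,\mathrm{Re}(gg^\dagger)$, a real Wishart matrix with two degrees of freedom and scale $\Sigma$. For $\Sigma=1/2$, the Wishart eigenvalue law [13] gives the density of the nonzero frequencies:

$$\begin{aligned}
d=1:&\quad 2\omega\,e^{-\omega^2},\\
d=2:&\quad 2|\omega_1^2-\omega_2^2|\,e^{-\omega_1^2-\omega_2^2},\\
d=3:&\quad 4\omega_1\omega_2|\omega_1^2-\omega_2^2|\,e^{-\omega_1^2-\omega_2^2}.
\end{aligned}\tag{10}$$

### C. Continuation to real time

At fixed $g$, the integrands are analytic in $w_j^2$ off the negative axis. For red detuning $y=t^2>0$, and they can be used as they stand.

For blue detuning we first rotate the integration over $|g|^2$. This replaces $g$ by $\sqrt r\,g$, and the Gaussian density by one proportional to $r^d\exp(-rg^\dagger\Sigma^{-1}g)$, with $\mathrm{Re}\,r>0$. Then $w_j^2=ry\omega_j^2$, which continues $P_n$ and $Z_n$ to $|\arg y|<3\pi/2$. At $y=e^{i\pi}t^2$ we take $r=e^{-i\pi/4}$.

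In both cases $0\le\arg w_j^2\le3\pi/4$, so the prefactors in Eq. (4), the covariances and $m_j/\kappa_j$ are bounded. Moreover,

$$\kappa_j^2\,\frac{\tanh(w_j/2)}{w_j}=\sum_{l\ \rm odd}\frac{4itk_j^2}{\pi^2l^2+w_j^2}\tag{11}$$

has a nonnegative real part. The degrees of $C_n$ then give

$$|P_n|\le{\rm const}\,(1+t)^{4n}(1+k^2t)^{3n},\qquad|Z_n|\le{\rm const}\,(1+t)^{4n}.\tag{12}$$

Also $Z_0-1=O(t^2)$ at short times. At long times the prefactors decay exponentially in $t|g|$, so $P_0$ and $Z_0$ are $O(t^{-2d})$.

### D. First anharmonic correction

For the Gaussian correlation, $\psi(x)=e^{-x^2/4}\sum_n\psi_n(x)$. The $\psi_n$ are independent homogeneous polynomials with covariance $(x\cdot x'/2)^n/n!$.

Put $\varphi_0=\sqrt v\,\zeta+\sqrt y\,g\cdot Y$. The orders $\lambda$ and $\lambda^2$ of the exponent in Eq. (7) are

$$-2\sqrt y\,\mathrm{Re}\!\int\varphi_0^*\psi_2,\qquad\int\Big[\tfrac12|Y|^2|\varphi_0|^2-y|\psi_2|^2-2\sqrt y\,\mathrm{Re}\,\varphi_0^*\psi_3\Big].$$

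Averaging the second, plus half the square of the first, gives

$$C_1=\frac12\int|Y_\tau|^2\,\Gamma_{\tau\tau}-\frac y8\int|Y_\tau|^4+\frac y8\iint(Y_\tau\cdot Y_{\tau'})^2\,\Gamma_{\tau\tau'},\tag{13}$$

where $\Gamma_{\tau\tau'}=v+\frac12\sum_jw_j^2Y_{j,\tau}Y_{j,\tau'}$.

As a check, expand $P_0+aP_1$ to first order in $a$ at fixed $b$. The free average of $\int|Y|^2$ is $d/6-\kappa^2/12$, and $y-av=yv$. We find

$$U_k\simeq U_k^{\rm cl}\Big[1-\frac{ab^2}{1+b}\Big(\frac d{12}-\frac{\kappa^2}{24}\Big)\Big],$$

which is the smooth correction of Refs. [7,8].

## IV. Blue-detuned speckles: results

By the *edge limit* we mean $h\to0$ and $T\to\infty$, with $T\le h^{-\delta}$, at fixed $\epsilon$ and $k$. For either detuning, the theorem gives

$$\frac{A_k^T(\epsilon)}h\to\mathcal A_k(\epsilon)=\frac1\pi\mathrm{Re}\int_0^\infty dt\,\frac{e^{i\epsilon t}P_0}{0^++ist}.\tag{14}$$

In physical units, $\mathcal A_k$ is $V_0$ times the spectral function.

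For $s=1$, put $\beta=it$. The Laplace transform of $\mathcal A_k$ is then $P_0/\beta$, and that of $\lim\nu^T/h$ is $(2\pi\beta)^{-d/2}Z_0/\beta$. We invert them with Mehler's formula,

$$\sqrt{\frac{\beta\omega}{\sinh\beta\omega}}\,e^{-k^2\tanh(\beta\omega/2)/\omega}=\omega\sqrt{\frac\beta{2\pi}}\sum_n|\Phi_n(k)|^2e^{-\beta\omega(n+1/2)}.\tag{15}$$

The $\Phi_n$ are the oscillator eigenfunctions, normalized by $\int|\Phi_n|^2dk/2\pi=1$.

### A. One and two dimensions

Take $\Sigma=1/2$. In 1D, Eq. (15) gives a sum over wells of frequency $\omega$ and bottom energy $V$, with density $h\sqrt2\,\omega^2e^{-\omega^2}/(\pi\sqrt V)$. This is the small-$V$ limit of the distribution of minima of Ref. [8].

In 2D it gives wells with bottom energy zero, whose density is $h\,\omega_1\omega_2/2\pi$ times the distribution (10). This is the 2D result of Ref. [8]. The theorem shows that it is exact at leading order, although it omits all minima of nonzero intensity.

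### B. Spectral function in three dimensions

In 3D the third frequency vanishes. For any $\Sigma$, Eq. (15) gives

$$\mathcal A_k(\epsilon)=\mathbb E\Big[\frac{\omega_1\omega_2}{2\pi}\sum_{n_1,n_2}|\Phi_{n_1}(k_1)|^2|\Phi_{n_2}(k_2)|^2\,\delta\Big(\epsilon-E_{n_1n_2}-\frac{k_3^2}2\Big)\Big],\tag{16}$$

with $E_{n_1n_2}=\omega_1(n_1+\frac12)+\omega_2(n_2+\frac12)$.

This describes atoms that oscillate across a vortex line and move freely along it. The factor $\mathbb E[\omega_1\omega_2]/2\pi\sigma^2$ is the length of vortex line per unit volume, known from the work of Berry and Dennis [14]. It equals $1/2\pi\sigma^2$ for $\Sigma=1/2$. Curvature of the lines, variation of the frequencies along them, and isolated minima do not enter at this order.

For $\Sigma=1/2$ and $k=0$, we use polar coordinates for $(\omega_1,\omega_2)$. Only even states contribute, with $|\Phi_{2n}(0)|^2=2c_n\sqrt{\pi/\omega}$ and $c_n=4^{-n}\binom{2n}n$. For $\epsilon>0$,

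$$\mathcal A_0(\epsilon)=\sqrt2\,\epsilon^6\sum_{n_1,n_2}c_{n_1}c_{n_2}\int_0^{\pi/2}d\vartheta\,\frac{|\sin4\vartheta|\sqrt{\sin2\vartheta}}{S^7}\,e^{-\epsilon^2/S^2},\tag{17}$$

where $S=(2n_1+\frac12)\cos\vartheta+(2n_2+\frac12)\sin\vartheta$. Thus $\mathcal A_0$ starts as $\epsilon^6$.

The lowest band, $n_1=n_2=0$, gives a peak. Integrating this term, we find its probability and its mean energy:

$$\frac{3\sqrt{2\pi}}4\,\eta^{-1/2},\qquad\frac{7\sqrt2+3\ln(1+\sqrt2)}{6\sqrt\pi}\,\hbar\omega_0\simeq1.18\,\hbar\omega_0 .\tag{18}$$

A peak at an energy of this order was observed in an anisotropic speckle [4] and attributed to ground states in local minima. Equation (16) shows that, in the semiclassical limit, its weight comes from the vortex lines.

### C. Density of states in three dimensions

In the same way,

$$\frac{\nu^T(\epsilon)}h\to\mathbb E\Big[\frac{\omega_1\omega_2}{2\pi}\sum_{n_1,n_2}\frac{\Theta(\epsilon-E_{n_1n_2})}{\pi\sqrt{2(\epsilon-E_{n_1n_2})}}\Big],\tag{19}$$

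with $\Theta$ the step function. For $\Sigma=1/2$, the rescaling $\omega_j\to\epsilon\omega_j$ in Eq. (10) shows that this function starts as $\epsilon^{15/2}$. The classical DoS starts as $\epsilon^{3/2}$.

For blue detuning, integrated quantities need no smoothing. Equation (8), and its version for closed paths, give the convergence of the Laplace transforms. By the continuity theorem, the exact weight of any bounded energy interval, divided by $h$, converges to the integral of (16) or (19).

## V. Red-detuned speckles: results

### A. Spectral function

For $s=-1$ we have $y=t^2$. At $k=0$, the function $P_0/t$ in Eq. (14) is therefore the Laplace transform of the blue-detuned result. Performing the time integral gives, for every $d$ and $\Sigma$,

$$\mathcal A_0^{\rm red}(\epsilon)=\frac12-\frac1\pi\int_0^\infty d\epsilon'\,\frac{\epsilon\,\mathcal A_0^{\rm blue}(\epsilon')}{\epsilon^2+\epsilon'^2}.\tag{20}$$

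With Eq. (17), this is the 3D red-detuned spectral function. The classical step is rounded symmetrically about the universal value $1/2V_0$ at zero energy.

### B. Density of states

The inverted-oscillator approximation amounts to replacing $1/(1+b)$ by $1/b$. Its integrand then behaves as $t^{-1-d/2}$ at short times, which is the divergence met in Ref. [8]. In Eq. (6), the exact factor $1/(1+b)$ keeps this part finite and turns it into $\nu_{\rm cl}$. The rest contains $Z_0-1=O(t^2)$ and converges for $d\le3$.

Take $N=2$ in Eq. (6). By Eq. (12), dropping $aZ_1$ and replacing $1/(1+b)$ by $1/b$ in the integral changes it by $O(h^{3/2}T^5)$. Removing the window from the integral and from $\nu_{\rm cl}^T$ costs $O(hT^{-d/2})$. Since $\nu_{\rm cl}(0)=h^{1-d/2}(2\pi)^{-d/2}$, we obtain, uniformly for $|\epsilon|\le C/h$,

$$\frac{\nu^T(\epsilon)-\nu_{\rm cl}(\epsilon)}{\nu_{\rm cl}(0)}=\eta^{-d/4}\Big[\mathcal D(\epsilon)+O\big(h^{1/2}T^5+T^{-d/2}\big)\Big],\tag{21}$$

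$$\mathcal D(\epsilon)=\frac1\pi\int_0^\infty\frac{dt}{t^{1+d/2}}\Big[1-\mathbb E\prod_j\frac{\omega_jt/2}{\sinh(\omega_jt/2)}\Big]\sin\Big(\epsilon t-\frac{\pi d}4\Big).\tag{22}$$

The bracket in Eq. (22) is positive, so $\mathcal D(0)<0$. Quantum effects thus lower the DoS at zero energy by a relative amount of exact order $\eta^{-d/4}$.

In 1D the time integral is a Mellin transform, which gives the Hurwitz zeta function:

$$\mathcal D(\epsilon)=2\Theta(\epsilon)\sqrt{\frac\epsilon\pi}-\frac1{\sqrt\pi}\,\mathbb E\Big[\sqrt\omega\;\mathrm{Im}\Big(e^{-i\pi/4}\zeta_{\rm H}\big(\tfrac12,\tfrac12-\tfrac{i\epsilon}\omega\big)\Big)\Big].\tag{23}$$

The first term cancels the square-root cusp of $\nu_{\rm cl}$. For $\Sigma=1/2$,

$$\mathcal D(0)=\frac{(1-2^{-1/2})\,\Gamma(5/4)\,\zeta_{\rm H}(\frac12,1)}{\sqrt\pi}\simeq-0.219 .$$

## VI. Conclusion

We have expanded the spectral function and the DoS of a speckle potential to all orders in $\eta^{-1/2}$, uniformly across the singular region. The leading term depends on the speckle only through $\Sigma$. It confirms the oscillator picture in 1D and 2D, extends it to vortex lines in 3D, and gives a finite correction to the red-detuned DoS.

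The results are asymptotic, and we have not assessed their accuracy at a given $\eta$. They hold at a resolution that is a vanishing fraction of $\hbar\omega_0$, and we have not proven pointwise convergence at infinite resolution. The Lifshitz tail [15] lies beyond all orders of the expansion.

## Appendix A

We prove part (i) of the theorem. We write $\|\cdot\|$ for the $L^2$ norm and $\langle x\rangle=(1+x^2)^{1/2}$. Constants may depend on $\mu$ and on the orders of derivatives and expansions. It suffices to show that a long enough sum in Eq. (5) approximates $U_k$ to any prescribed power of $h$. The terms with $n\ge N$ are then bounded by Eq. (12).

Both $U_k$ and $U_k^{\rm cl}$ are characteristic functions of distributions with the same mean and with variance $h^{-2}$. Hence

$$|U_k-U_k^{\rm cl}|\le t^2/h^2.\tag{A1}$$

This settles $t<h^L$, for any fixed large $L$. From now on $h^L\le t\le h^{-\delta}$, and we put $\lambda=\sqrt{ht}$ and $p=\sqrt t\,k$.

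The averaged evolution commutes with translations, so $U_k$ can be computed from a wave packet. Let $u_0$ be a Gaussian of unit integral. Rescale time by $t$ and length by $\sqrt t$, and pass to the frame moving at velocity $p$. With $x'=x+p\tau$,

$$U_k=e^{-ip^2/2}\,\mathbb EJ,\qquad J=\int u(x,1)\,dx,\qquad\partial_\tau u=\frac i2\Delta u-b|\psi(\lambda x')|^2u,\tag{A2}$$

and $u(x,0)=u_0(x)$. Steps 1 to 3 only require $\lambda|p|\le h^{-4\delta}$.

**1. Finite speed of propagation.** Let $\Lambda$ be the supremum of $\langle x\rangle^{-1/2}\big|\partial^j|\psi|^2\big|$ over $x$ and $|j|\le n$. Sobolev's inequality on unit cubes shows that $\Lambda$ has moments of all orders. Set

$$\rho_1=1+\lambda|p|+\Lambda^2t^4,\qquad\hat x=\lambda x/\rho_1,\qquad\hat D=\lambda\nabla/\rho_1 .$$

Let $\mathcal O$ be a monomial in $\hat x$ and $\hat D$ of degree at most $n$. Then $[\mathcal O,\Delta]$ is a combination of monomials of no higher degree, with bounded coefficients. The commutator of $\mathcal O$ with the potential is a sum of monomials of lower degree. Since $|b|\lambda^2=t^2$, their coefficients are bounded by

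$$Ct^2\rho_1^{-1}\Lambda\langle\lambda x'\rangle^{1/2}\le C(1+|\hat x|).$$

Gronwall's lemma gives

$$\|\mathcal Ou\|\le C,\qquad0\le\tau\le1 .\tag{A3}$$

The same proof applies whenever $\mathrm{Re}\,b\ge0$. The manipulations are justified by cutting off the potential at large distance and removing the cutoff. This is legitimate because $H$ is essentially self-adjoint on $C_c^\infty$, its potential being bounded below by $-C\langle x\rangle$ [16].

**2. Reduction to finitely many modes.** Put $R=h^{-5\delta}$ and divide the ball $|q|\le R$ into cells with a grid of spacing $1/R$. Let $\Pi$ be the orthogonal projection in $L^2(\mu)$ on functions that are polynomials of degree less than $n$ on each cell and on the exterior of the ball. Its rank is $M\le Ch^{-30\delta}$. We may assume $M\ge4$ by adding modes that do not contribute to the field.

The field $\psi(x)$ is the white-noise integral of $e^{iq\cdot x}$. Let $\psi_M(x)$ be that of $\Pi e^{iq\cdot x}$. It is linear in a standard circular Gaussian vector $\xi\in\mathbb C^M$, and $|\partial^j\psi_M|\le C|\xi|$. Its derivatives have variances no larger than those of $\psi$. Those of order less than $n$ coincide with the derivatives of $\psi$ at the origin.

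Taylor's formula on the cells, and the moment bounds outside the ball, show that $\psi-\psi_M$ and its gradient have standard deviation at most $C(\langle x\rangle/R)^n$. By Sobolev's inequality,

$$\sup_x\,\langle x\rangle^{-n-1}\big||\psi|^2-|\psi_M|^2\big|$$

has all its $L^m$ norms, with respect to the disorder, of order $R^{-n}$.

Let $u_M$ solve Eq. (A2) with $\psi_M$. Duhamel's formula and Eq. (A3) give $\mathbb E\|u-u_M\|\le Ch^{\delta n-2}$. We pass to $J$ with the inequality $\|f\|_{L^1}^2\le C\|f\|\,\||x|^df\|$ and Eq. (A3), which applies to both solutions. For $n$ large, replacing $\psi$ by $\psi_M$ changes $U_k$ by an arbitrarily high power of $h$.

**3. Rotation of the intensity.** The quantity $J$ now depends on $b$ and $|\xi|$ only through $b|\xi|^2$. It is entire in this variable, and polynomially bounded in the right half-plane by step 1.

We may therefore rotate the integration over $|\xi|^2$ by the factor $r=e^{-is\theta}$, with $\theta=M^{-1/2}$:

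$$\mathbb EJ(b)=\mathbb E_rJ(rb),\qquad\mathbb E_r=\int\Big(\frac r\pi\Big)^Me^{-r|\xi|^2}d^{2M}\xi .\tag{A4}$$

This complex measure has total variation $(\cos\theta)^{-M}\le2$. Under its modulus, $|\xi|$ is of order $\sqrt M$ in the sense of all moments. The evolution equation becomes

$$\partial_\tau u=\frac\alpha2\Delta u-\gamma|\varphi|^2u,\qquad\varphi=z\,c(\lambda x')+\frac t\lambda\tilde\psi_M(\lambda x'),\tag{A5}$$

with $\alpha=i$, $\gamma=isr$, $z=\sqrt{|b|}\,\psi(0)$ and $\tilde\psi_M=\psi_M-c\,\psi(0)$. Since $\mathrm{Re}\,\gamma=\sin\theta>0$, the potential is absorbing for both detunings.

**4. Estimates in the absorbing potential.** The derivatives of $\varphi$ in $x$ and $p$, of order at least one, are bounded by $B=C(1+t)(1+|\xi|)$. Put $\rho=B/\sqrt\theta$. In the sense of moments, $\rho=O(h^{-24\delta})$.

For monomials $\mathcal O=x^i\partial_x^j\partial_p^l$, define

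$$\|u\|_m^2=\sum_{\deg\mathcal O\le m}\rho^{-2\deg\mathcal O}\|\mathcal Ou\|^2 .$$

First derivatives of $|\varphi|^2$ are bounded by $CB|\varphi|$, and higher ones by $C(B|\varphi|+B^2)$. For $\mathcal O$ of degree $e\le m$, commuting $\mathcal O$ through Eq. (A5) gives

$$\partial_\tau\|\mathcal Ou\|^2\le-\theta\|\varphi\,\mathcal Ou\|^2+CB\rho^{e-1}\|\varphi\,\mathcal Ou\|\,\|u\|_m+C\rho^{2e}\|u\|_m^2\le C'\rho^{2e}\|u\|_m^2 .$$

In the last inequality the damping absorbs the middle term, because $B^2=\theta\rho^2$. Thus the evolution is bounded in each of these norms, uniformly in $z$ and $p$. In particular,

$$|\partial_p^lJ|\le C\rho^{|l|+d}.\tag{A6}$$

From here on we omit $\partial_p$ from the norms, and put $Q=\rho+|p|$. We have $|\varphi|\ge|z|/2$ for $|x'|\le|z|/CB$. The weight of $u$ outside this ball is controlled by $\|u\|_m$.

Integrate $\partial_\tau\|u\|^2\le-\theta\|\varphi u\|^2$ over a time interval of length at least $\tau_0>0$. This gives

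$$\|u_{\rm final}\|\le C\Big[e^{-\theta\tau_0|z|^2/8}+(BQ/|z|)^m\Big]\|u_{\rm initial}\|_m .$$

Now use $\|u\|_j^2\le C\|u\|\,\|u\|_{2j}$. The evolution over such an interval gains any power of $(1+|z|/Q^2)^{-1}$ in every norm, at the price of a higher initial norm.

**5. Taylor expansion.** Assume now $|p|\le h^{-25\delta}$, so that $Q=O(h^{-25\delta})$ in the sense of moments.

*Case $t\ge h^{1/2}$.* In Eq. (A5), let $\lambda$ vary between zero and its actual value, at fixed $z$, $t$ and $\tilde\psi_M$. The bounds of step 4 persist. The function $\partial_\lambda^j|\varphi|^2$ and its $x$ derivatives are bounded by $C(|z|+B)^2\langle x'\rangle^{j+2}$.

Write $\partial_\lambda^ju$ with the iterated Duhamel formula. Each term contains an interval of evolution of length at least $1/(j+1)$. Step 4 therefore gives, for every $m$,

$$|\partial_\lambda^jJ|\le CQ^{7j+d}(1+|z|/Q^2)^{-m}.\tag{A7}$$

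We expand $J$ in $\lambda$. In its Taylor coefficients, $B$ can be taken independent of $z$. We then expand the weight of $z$, which is $(r/\pi|b|)e^{-r|z|^2/|b|}$, in powers of $1/|b|=\lambda^2/t^2$.

By Eq. (A7), the expansion parameters are $\lambda Q^7$ and $Q^4/|b|$, both $O(h^{1/4})$. This gives an expansion of $U_k$ in powers of $\lambda$ at fixed $t$, whose remainder is an arbitrarily high power of $h$.

*Case $t<h^{1/2}$.* We expand in $\lambda$ at fixed $|b|$, using $\varphi=\sqrt{|b|}\,\psi_M(\lambda x')$. Each derivative costs at most an additional factor $1+\sqrt{|b|}$ in Eq. (A7). The expansion parameter is $(\lambda+t)Q^7=O(h^{1/4})$, and the conclusion is the same.

**6. Identification of the coefficients.** In either case, regard the coefficients as functions of independent parameters $\alpha,\gamma,r$ with positive real parts. For general $\alpha$ we use the initial state $e^{ip\cdot x}u_0$ instead of a moving frame. Steps 4 and 5 still apply at fixed $p$, with $\theta$ replaced by $\mathrm{Re}\,\gamma$. Together with Duhamel's formula, they show that the coefficients are holomorphic, and continuous up to $\alpha=i$.

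For positive $\alpha,\gamma,r$, the quantity being expanded is

$$F(\alpha\lambda^2,\ \gamma|b|/r,\ \sqrt\alpha\,p)+O(|b|\lambda^n).$$

This follows from the Feynman–Kac formula and $\psi-\psi_M=O(|x|^n)$. Take $n$ larger than the orders retained. By uniqueness of asymptotic expansions, the coefficients are then those obtained by re-expanding Eq. (8) in $\lambda$, at fixed $t$ or at fixed $|b|$.

The latter are holomorphic in the same domain. At fixed $t$, this follows from Sec. III C, with $w_j^2=\alpha\gamma t^2\omega_j^2$ off the negative axis. At fixed $|b|$, the only possible pole is at $\gamma|b|/r=-1$, outside the domain. By the identity theorem, the two sets of coefficients agree at $\alpha=i$, $\gamma=isr$.

Finally, the re-expansion of the sum in Eq. (5) also has a negligible remainder. In the first case it is an expansion of rational functions in $1/b$, with $|1/b|\le h^{1/2}$. In the second it is an expansion in $y$, with $|y|\le h$, and each $y$ derivative costs at most $C(1+p^2)$ in Eq. (12). This proves Eq. (5). The bound on $A_k^T$ follows from $|1+b|^{-1}\le h/t$. ∎

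## Appendix B

We prove part (ii). Put $K=h^{-1/2-2\delta}$. In the integral of $U_k-U_k^{\rm cl}$ over $k$ and $t$, insert $1=\chi_1+(1-\chi_1)$, with $\chi_1=\chi\big(t(|k|/K)^{3/2}\big)$.

**1. Large momenta.** On the support of $1-\chi_1$ we have $|k|\ge h^{-1/2-\delta}$, so $|\epsilon-k^2/2|\ge k^2/4$. Applying $H-k^2/2$ repeatedly to a plane wave shows that

$$\big|\partial_t^m\big(e^{ik^2t/2}U_k\big)\big|\le C(h^{-1}+\sqrt h\,|k|)^m .$$

The same bound holds for $U_k^{\rm cl}$. Each derivative of $\chi_1$ costs at most $C|k|^{3/2}$, and there are no boundary terms. Each integration by parts in $t$ thus gains a factor $C(1/hk^2+|k|^{-1/2})$. After integration over $k$, this part is $O(h^\infty)$.

**2. Very short times.** The support of $\chi_1$ has volume $CK^dt^{-2d/3}$ in $k$. By Eq. (A1), the times $t<h^L$ contribute $O(K^dh^{L-2})$. Their contribution to the integral in Eq. (6) is $O(h^{L/2})$. Both are negligible for large $L$.

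**3. Remaining region.** Here $\lambda|p|\le h^{-3\delta}$, so steps 1 to 4 of Appendix A apply. Up to a negligible error, $U_k=e^{-ip^2/2}\,\mathbb E_rJ$. By Eq. (A6), each $p$ derivative of $\mathbb E_rJ$ costs at most $h^{-24\delta}$.

For $|p|\ge h^{-25\delta}/2$, each integration by parts in $p$ therefore gains a factor $Ch^{-24\delta}/|p|$. We may replace $\chi_1$ by $\chi(h^{25\delta}|p|)$, and insert Eq. (5) taken to high order.

It remains to remove this last cutoff from each $P_n$ and from $U_k^{\rm cl}$. At fixed $g$, the integrand is a polynomial in $p$ times a Gaussian of modulus at most 1, by Eq. (11). In the sector used in Sec. III C,

$$\Big|\frac{\tanh(w_j/2)}{w_j}\Big|\ge\frac1{C(1+|w_j|)} .$$

Integration by parts in the largest component of $p$ gains $C(1+t|g|)/p^2$ each time. The cutoff can thus be removed with an error $O(h^\infty)$, and the integral over $k$ gives $(2\pi it)^{-d/2}Z_n$.

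By Eq. (12), each term with $n\ge N\ge2$ contributes at most

$$C\int_0^Tdt\;t^{-d/2}\,\frac ht\,(ht)^n(1+t)^{4n}\le C'h(hT^5)^n .$$

This proves Eq. (6). ∎

## References

[1] J. Billy *et al.*, Nature **453**, 891 (2008).

[2] F. Jendrzejewski *et al.*, Nat. Phys. **8**, 398 (2012).

[3] G. Semeghini *et al.*, Nat. Phys. **11**, 554 (2015).

[4] V. V. Volchkov *et al.*, Phys. Rev. Lett. **120**, 060404 (2018).

[5] J.-P. Banon *et al.*, arXiv:2602.22063.

[6] G. M. Falco, A. A. Fedorenko, J. Giacomelli and M. Modugno, Phys. Rev. A **82**, 053405 (2010).

[7] M. I. Trappe, D. Delande and C. A. Müller, J. Phys. A **48**, 245102 (2015).

[8] T. Prat, N. Cherroret and D. Delande, Phys. Rev. A **94**, 022114 (2016).

[9] P. Pelletier, D. Delande, V. Josse, A. Aspect, S. Mayboroda, D. N. Arnold and M. Filoche, arXiv:2111.13155.

[10] R. Brummelhuis, T. Paul and A. Uribe, Duke Math. J. **78**, 477 (1995); D. Khuat-Duy, J. Funct. Anal. **146**, 299 (1997); B. Camus, arXiv:math-ph/0504073.

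[11] R. P. Feynman and H. Kleinert, Phys. Rev. A **34**, 5080 (1986).

[12] J. T. Edwards and D. J. Thouless, J. Phys. C **4**, 453 (1971); F. Constantinescu, J. Fröhlich and T. Spencer, J. Stat. Phys. **34**, 571 (1984).

[13] R. J. Muirhead, *Aspects of Multivariate Statistical Theory* (Wiley, 1982), Chap. 3.

[14] M. V. Berry and M. R. Dennis, Proc. R. Soc. A **456**, 2059 (2000).

[15] G. M. Falco and A. A. Fedorenko, Phys. Rev. A **92**, 023412 (2015).

[16] M. Reed and B. Simon, *Methods of Modern Mathematical Physics II* (Academic Press, 1975), Theorem X.38.
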